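\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\TV}[1]{\|#1\|_{\mathrm{TV}}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\capa}{\mathrm{cap}}

\title{Invariant measure of random Markov generators on transitive graphs}
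\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the non-reversible Markov generator whose jump rates are i.i.d.\ weights, bounded away from zero and infinity, on the oriented edges of a vertex-transitive graph with $n$ vertices and degree $d$. If the diameter is at most $n^{1/2-\eta}$, we prove that the invariant measure is asymptotically uniform in total variation if and only if $d\to\infty$. No expansion is needed, and $d$ may grow arbitrarily slowly. If the diameter is at most $(n/d)^{1/2-\eta}$, the distance has exact order $d^{-1/2}$, and as $d\to\infty$ the spectral gap is at least $n^{-o(1)}$ times that of simple random walk. The estimates are uniform in the volume. They show that on every transient Cayley graph, random walk in an i.i.d.\ random environment is transient and has an invariant density, provided the degree is large or the disorder is weak. The proof uses a Nash inequality and an entropy comparison between environments in place of a renormalization over boxes.
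\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Put i.i.d.\ non-negative weights on the oriented edges of the complete graph, and use them as the jump rates of a continuous time random walk. This walk is not reversible, and its invariant measure has no tractable expression. Bordenave, Caputo and Chafa\"\i\ \cite{BCC} showed that this measure is nonetheless asymptotically uniform, and that the spectral gap is at least $1-o(1)$ times the gap of the mean generator. Their results cover Erd\H{o}s-R\'enyi graphs down to polylogarithmic degree. On the complete graph, the moment assumption was later weakened by Calvert, den Hollander and Randall \cite{CHR}. Sparser random digraphs, which are locally trees, are treated in \cite{CF,BCS}.

Here we replace the complete graph by an arbitrary connected vertex-transitive simple graph $\cG$, with vertex set $V$ and degree $d$. Given weights $X_{xy}$ on the oriented edges, the generator is
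\begin{equation}\label{eq:L}
Lf(x)=\sum_{y\sim x}\om_{xy}\,(f(y)-f(x)),\qquad \om_{xy}=\frac{X_{xy}}{d}.
\end{equation}
We ask three questions:
\begin{enumerate}[(1)]
\item when is the invariant measure close to uniform;
\item how much can the disorder reduce the spectral gap;
\item on an infinite graph, is the walk transient, and does it have an invariant density?
\end{enumerate}
The expansion used in \cite{BCC} needs $\|L-\E L\|$ to be smaller than the gap of $\E L$. For a fixed non-degenerate law, this norm is at least of order $d^{-1/2}$, and it is of order one when $d=O(\log n)$. The expansion therefore fails on the hypercube, on tori, and on most other examples.

For such graphs the questions belong to the theory of random walk in random environment. On lattices of dimension at least three, weak isotropic disorder was analyzed through multiscale arguments by Bricmont and Kupiainen \cite{BK} and by Bolthausen and Zeitouni \cite{BZ}. Sznitman and Zeitouni \cite{SZ} treated isotropic diffusions, for which Fehrman \cite{Feh} constructed an invariant density. These arguments rely on Euclidean geometry, as do the results on ballistic walks, see \cite{BCR}. For Dirichlet weights, Sabot \cite{Sab1,Sab2} obtained transience and an invariant density from an exact time reversal identity, which is special to those weights. Our aim is to allow a general law and a general geometry at once, with constants that do not depend on the graph.

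Let us fix the notation. We write $n=|V|\le\infty$, $\ell$ for the diameter, and $o$ for a fixed vertex. The graph comes with a transitive unimodular group of automorphisms. This means that the \emph{mass transport principle}
\[
\sum_{y}\Theta(o,y)=\sum_y\Theta(y,o)
\]
holds for every kernel $\Theta\ge0$ invariant under the group. Finite transitive graphs and Cayley graphs have this property \cite[chapter 8]{LP}. We fix $\kappa\in(0,1)$ and assume that each weight takes its values in a deterministic subinterval of $[\kappa,1]$ of length at most $\theta\le1$. An array of such values is an \emph{environment}, and $(X_{xy})_{y\sim x}$ is its \emph{row} at $x$. We consider two models, each with an effective disorder $\eps$:
\begin{enumerate}[\bfseries A)]
\item the weights are i.i.d.\ with mean $m$, and $\eps=\theta/\sqrt d$;
\item the rows are independent, the law of $X$ is invariant under the group, and $\eps=\theta$.
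\end{enumerate}
Model B contains the usual discrete time walks in i.i.d.\ uniformly elliptic environments, by taking constant row sums. We write $\|\cdot\|_p$ for the norm of $L^p(\P)$ and $|\cdot|_p$ for that of $\ell^p(V)$. A sum $\sum_{zw}$ runs over the oriented edges. The Dirichlet form of simple random walk is
\[
\cE(f)=\frac1{2d}\sum_{zw}(f(w)-f(z))^2 .
\]

\subsection{Invariant measure and spectral gap}

Let $\cG$ be finite. Denote by $\Pi$ the invariant probability of $L$, by $U$ the uniform probability, and by $t_{\rm mix}$ the total variation mixing time. Let $\gap(L)$ be the minimum of $-\mathrm{Re}\,\zeta$ over the non-zero eigenvalues $\zeta$ of $L$, and let $\gap_0$ be the spectral gap of simple random walk.

\begin{theorem}[Arbitrary degree]\label{th:finite}
Let $\eta\in(0,1/2)$. Consider model A on a finite transitive graph such that
\begin{equation}\label{eq:diam}
\ell\le (n/d)^{1/2-\eta}.
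\end{equation}
Then, with $C$ depending only on $\kappa$ and $\eta$,
\begin{equation}\label{eq:tv}
\frac{\E|X_{xy}-m|}{6\sqrt d}\le \E\TV{\Pi-U}\le \frac{C\theta}{\sqrt d}.
\end{equation}
The lower bound does not require \eqref{eq:diam}. Furthermore, for each $\gamma>0$ there are $\eps_0>0$ and $n_0$, depending only on $\kappa,\eta,\gamma$, such that if $\theta/\sqrt d\le\eps_0$ and $n\ge n_0$, then with probability at least $1-n^{-2}$,
\begin{equation}\label{eq:gap}
n^{-\gamma}\le n\Pi(x)\le n^{\gamma}\ \text{ for all }x,\qquad
\gap(L)\ge n^{-\gamma}\gap_0,\qquad t_{\rm mix}\le \frac{n^{\gamma}}{\gap_0}.
\end{equation}
\end{theorem}

Condition \eqref{eq:diam} says that the graph is more than two-dimensional. It holds for complete graphs, large hypercubes, large tori of dimension at least three, and large transitive graphs of polylogarithmic degree and diameter.

When the degree exceeds $\log n$, a much shorter argument gives uniform bounds. Let $\cR$ be the largest effective resistance between two vertices, each edge having resistance one. Under \eqref{eq:diam} one has $\cR\le C/d$, see \eqref{eq:TT2}.

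\begin{theorem}[Uniform bounds]\label{th:unif}
There are $c,C>0$ depending only on $\kappa$ with the following property. Consider model A on any finite transitive graph, and suppose that $\xi:=\theta\sqrt{\cR\log n}\le c$. Then with probability at least $1-2n^{-2}$,
\[
\max_x|n\Pi(x)-1|\le C\xi\qquad\text{and}\qquad \gap(L)\ge(m-C\xi)\,\gap_0 .
\]
\end{theorem}

The two theorems combine into a sharp criterion.

\begin{corollary}[Asymptotic uniformity]\label{cor:iff}
Fix $\eta>0$ and a non-degenerate law on $[\kappa,1]$. Consider model A along a sequence of finite transitive graphs with $\ell\le n^{1/2-\eta}$. Then $\TV{\Pi-U}\to0$ in probability if and only if $d\to\infty$.
\end{corollary}

\subsection{Infinite graphs}

An \emph{invariant density} is a function $\pi:V\to(0,\infty)$ which depends measurably and equivariantly on the environment and satisfies $\pi L=0$ and $\E\pi(o)=1$. On a Cayley graph, $\pi(o)\,d\P$ is then a stationary law for the environment seen from the walk, and it is equivalent to $\P$.

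\begin{theorem}[Transience and invariant density]\label{th:infinite}
For each $p\ge2$ there are $\eps_0,C>0$, depending only on $\kappa$ and $p$, with the following property. Let $\cG$ be an infinite unimodular transitive graph on which simple random walk is transient. Assume model A with $\theta/\sqrt d\le\eps_0$, or model B with $\theta d^{1/5}\le\eps_0$. Then
\[
\E\int_0^\infty e^{tL}(o,o)\,dt<\infty,
\]
so the walk is a.s.\ transient. There is a unique invariant density $\pi$, and
\[
\|\pi(o)\|_p\le2,\qquad \|1/\pi(o)\|_p\le2,\qquad \|\pi(o)-1\|_2\le C\eps .
\]
\end{theorem}

In particular there is a degree $d_0(\kappa,p)$ beyond which the conclusion holds for all i.i.d.\ weights in $[\kappa,1]$ on all transient Cayley graphs. The growth of the group may be polynomial, intermediate or exponential, and the group may be amenable or not.

\subsection{The resolvent estimate}

Theorems \ref{th:finite} and \ref{th:infinite} come from a single estimate. For $\la>0$ set
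\[
G_\la=(\la-L)^{-1},\qquad \pi_\la(x)=\la\sum_yG_\la(y,x).
\]
Thus $\pi_\la$ is the counting measure transported by the walk up to an exponential time of rate $\la$. The geometry enters only through the Nash inequality
\begin{equation}\label{eq:nash}
|f|_2^2\le s\big(\cE(f)+\la_0|f|_2^2\big)+Ks^{-\alpha}|f|_1^2,\qquad s>0,\quad f\in\ell^1(V).
\end{equation}

\begin{theorem}[Resolvent estimate]\label{th:res}
Assume model A or B, and assume \eqref{eq:nash} with $1<\alpha\le3/2$, $K\ge1$ and $0\le\la_0\le1$. Let $k\ge512/(\alpha-1)$ be an integer. There are $c,C>0$, depending only on $\kappa,\alpha,k$, such that if $\eps K^8\le c$, then for all $\la\in(0,2]$ with $\la\ge\la_0$,
\begin{equation}\label{eq:res}
\|\pi_\la(o)\|_{3k}\le2,\qquad \|1/\pi_\la(o)\|_{2k}\le2,
\end{equation}
and moreover $\|\pi_\la(o)-1\|_{3k}\le C\eps K^5$ and $\E G_\la(o,o)\le CK$.
\end{theorem}

\subsection{Comments and remarks}

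\subsubsection{The exponent $1/2$}
On the torus $(\Z/N\Z)^2$, the first order term of $n\Pi(o)-1$ as $\theta\to0$ is a linear form in the weights with variance of order $\mathrm{Var}(X_{xy})\log N$. Hence \eqref{eq:tv} fails for diameters of order $(n/d)^{1/2}$. Likewise, theorem \ref{th:infinite} fails on $\Z$, where model A is recurrent. We expect that on all finite transitive graphs $\Pi$ is asymptotically uniform exactly when $\cR\to0$, but we do not prove this.

\subsubsection{The threshold $\log n$}
Identity \eqref{eq:inout} below bounds $\max_x|n\Pi(x)-1|$ from below by the largest imbalance between incoming and outgoing weight at a vertex. For a fixed non-degenerate law and $d=O(\log n)$, this maximum does not tend to zero, by Cram\'er's theorem. So theorem \ref{th:finite} cannot be obtained from a bound like that of theorem \ref{th:unif}.

\subsubsection{What remains open}
The restriction on $\eps$ in \eqref{eq:gap} and in theorem \ref{th:infinite} is essential to our method. In particular we do not settle Kalikow's question \cite{Kal} of transience on $\Z^3$ at arbitrary disorder. We bound the spectral gap from below only, and we do not study the empirical spectral distribution.

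\medskip

Section \ref{se:res} contains the proof of theorem \ref{th:res}. Theorems \ref{th:finite} and \ref{th:infinite} are deduced from it in section \ref{se:inv}. Section \ref{se:unif} proves theorem \ref{th:unif} and corollary \ref{cor:iff}. The appendix states the concentration inequalities that we use and proves a coupling lemma.

\section{Resolvent estimate: Proof of theorem \ref{th:res}}\label{se:res}

\subsection{Strategy of proof}

Set
\[
\delta=(\alpha-1)/8,\qquad q=3k,\qquad j=3k^2,\qquad\text{so that}\quad q/j=1/k\le\delta/64 .
\]
In this section constants depend only on $\kappa,\alpha,k$, and $\eps K^8$ is assumed small in terms of them. We lower $\la$ by induction. Until section \ref{ss:ind} we fix $\la\in(0,2]$ with $\la\ge\la_0$, write $G=G_\la$ and $\pi=\pi_\la$, and assume that
\begin{equation}\label{eq:H}
\|\pi_\mu(o)\|_{2k}\le M\quad\text{and}\quad\|1/\pi_\mu(o)\|_{2k}\le M\qquad\text{for all }\mu\in[\la,2].
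\end{equation}
The constant $M=M(k)$ is specified in section \ref{ss:ind}. The goal is to deduce \eqref{eq:res}.

As in the work of Gloria and Otto \cite{GO} on reversible models, we bound the fluctuations of $\pi(o)$ by its sensitivity to the weights. This sensitivity is a product of $\pi$ and of Green functions. H\"older's inequality would require more moments of $\pi$ than it returns, and the induction would not close. We avoid this loss in three steps.
\begin{enumerate}[(a)]
\item Nash's argument turns \eqref{eq:H} into a bound on the Green function in the mean.
\item A comparison of environments upgrades this to a bound on the moment of order $j$, which is much larger than $q$.
\item The contribution of paths of length $T$ to this moment is a sum of terms involving $O(T)$ rows each. The flux of walks into these rows is independent of them. This decouples $\pi$ from the Green function at the cost of a power of $T$, which (b) absorbs.
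\end{enumerate}
No step takes a union bound over a ball, which is why no upper bound on volume growth is needed. The comparison of environments also gives the negative moments. Deriving lower tails from concentration is an idea used for directed polymers by Carmona and Hu \cite{CH}.

\subsection{Preliminaries}

The matrix $P=I+L$ is stochastic. Let $(Z_t)_{t\in\mathbb N}$ be the chain with kernel $P$, let $\mathbf P_y$ and $\mathbf E_y$ refer to its law from $y$ in a fixed environment, and let $\tau_S$ be its hitting time of $S$. For $0<\mu\le2$,
\[
G_\mu=\int_0^\infty e^{-\mu t}e^{tL}dt=\sum_{t\ge0}(1+\mu)^{-t-1}P^t,\qquad G_\mu(x,x)\ge\tfrac13 .
\]
Put $h^\mu_S(y)=\mathbf E_y(1+\mu)^{-\tau_S}$. This is also the Laplace transform of the hitting time in continuous time, and $h_S^\mu(y)\le3G_\mu(y,S)$. Mass transport gives
\begin{equation}\label{eq:mt}
\E\pi_\mu(o)=1,\qquad \E\sum_z\pi_\mu(z)G_\mu(z,o)=\frac1\mu,\qquad
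\E h_S^\mu(o)\le\frac3\mu\,\E[\pi_\mu(o)\one_{o\in S}],
\end{equation}
the last bound for any set $S$ depending equivariantly on the environment. In particular $\pi_\mu$ is a.s.\ finite, and $\pi_\mu(\mu-L)=\mu$. Hence
\begin{equation}\label{eq:exc}
\sum_z\pi_\mu(z)\,(\mu-L)f(z)=\mu\sum_zf(z)\ge0\qquad\text{for }0\le f\in\ell^1(\pi_\mu).
\end{equation}
We write $h_S=h_S^\la$, $h_x=h_{\{x\}}$, $g(x)=G(x,x)$ and $\capa(S)=\la\sum_yh_S(y)$. Then
\[
G(y,x)=h_x(y)g(x),\qquad \pi(x)=\capa(x)g(x),\qquad \capa(x)\le3\pi(x).
\]
The set function $\capa$ is increasing and subadditive, and $\capa(S)$ does not depend on the rows in $S$.

\begin{lemma}[Changing one row]\label{le:row}
A modification of one row multiplies each entry of $G_\mu$ by at most $\kappa^{-2}$.
\end{lemma}

\begin{proof}
Let $G^z_\mu$ be the Green function of the walk killed on reaching $z$. Neither $G^z_\mu$ nor $h^\mu_z$ depends on the row at $z$, and
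\[
G_\mu(y,x)=G^z_\mu(y,x)+h^\mu_z(y)G_\mu(z,x),\qquad
G_\mu(z,x)=\frac{\one_{x=z}+\sum_w\om_{zw}G^z_\mu(w,x)}{\mu+\sum_w\om_{zw}(1-h^\mu_z(w))}.
\]
When that row is modified, the numerator and the denominator change by a factor at most $1/\kappa$.
\end{proof}

\subsection{The Green function in the mean}

For $s\ge1$, let $R_s=s^{-1}G_{1/s}$. This is a stochastic matrix.

\begin{lemma}[First moment]\label{le:mean}
We have $\E|G(o,\cdot)|_\infty\le CK$, and $\E|R_sG(o,\cdot)|_\infty\le CKs^{-\delta}$ for $1\le s\le1/(2\la)$.
\end{lemma}

\begin{proof}
For such $s$ we have $R_sG\le2\int_0^\infty\min(1,t/s)e^{-\la t}e^{tL}dt$ entrywise. Both claims thus follow from
\begin{equation}\label{eq:heat}
e^{-\la t}\,\E|e^{tL}(o,\cdot)|_\infty\le CKt^{-1-\delta},\qquad t\ge1 .
\end{equation}
Fix $t\ge1$, and let $\mu=\max(\la,1/t)$, $\Gamma=t^\delta$ and $S=\{z:\pi_\mu(z)\notin[1/\Gamma,\Gamma]\}$. Let $(Q_r)$ be the semigroup generated by $L-\mu$ with killing on $S$. It is a contraction on $\ell^\infty$ and, by \eqref{eq:exc}, on $\ell^1(\pi_\mu)$. For $f\in\ell^2(V)$ vanishing on $S$, identity \eqref{eq:exc} applied to $f^2$ gives
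\[
\mathcal Q(f):=\sum_z\pi_\mu(z)f(z)(\mu-L)f(z)
=\frac12\sum_{zw}\pi_\mu(z)\om_{zw}(f(w)-f(z))^2+\frac\mu2\sum_z(\pi_\mu(z)+1)f(z)^2 .
\]
An edge on which $f$ is not constant has an endpoint outside $S$. Hence $\mathcal Q(f)\ge\frac{\kappa}{2\Gamma}(\cE(f)+\la_0|f|_2^2)$. After rescaling $s$, and since $3+2\alpha\le6$, inequality \eqref{eq:nash} yields
\[
|f|^2_{\ell^2(\pi_\mu)}\le s\,\mathcal Q(f)+As^{-\alpha}|f|^2_{\ell^1(\pi_\mu)}\quad\text{for all }s>0,\qquad A=CK\Gamma^6.
\]
We now follow Nash \cite{Nash}. If $|f|_{\ell^1(\pi_\mu)}=1$, then $\phi(r)=|Q_rf|^2_{\ell^2(\pi_\mu)}$ satisfies $\phi'=-2\mathcal Q(Q_rf)\le-(2A)^{-1/\alpha}\phi^{1+1/\alpha}$, so $\phi(r)\le CAr^{-\alpha}$. The adjoint semigroup has the same quadratic form and obeys the same bound. Thus $Q_t$ has norm at most $CAt^{-\alpha}$ from $\ell^1(\pi_\mu)$ to $\ell^\infty$, and
\[
Q_t(o,z)\le CK\Gamma^7t^{-\alpha}=CKt^{-1-\delta}\qquad\text{for all }z.
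\]
Finally $e^{-\la t}e^{tL}(o,z)\le e\,(Q_t(o,z)+h_S^\mu(o))$, and $\E h_S^\mu(o)\le Ct\,\Gamma^{1-2k}\le Ct^{-2}$ by \eqref{eq:mt} and \eqref{eq:H}.
\end{proof}

\subsection{Comparison of environments}

A \emph{cell} is an oriented edge in model A, and the set of edges leaving a vertex in model B. The weight vectors $X_i$ of the different cells are independent, and the size of a cell satisfies $\theta^2|i|/d=\eps^2$. The following consequence of Marton's coupling \cite{Mar} is proved in the appendix.

\begin{lemma}[Coupling]\label{le:marton}
Let $A$ be an event with probability $e^{-H}>0$, and let $F\ge0$ be an integrable function of the environment. There are an environment $X'\in A$ and a probability law on environments with independent cells, whose expectation we denote by $\av{\cdot}$, such that
\[
\av F\le3\,\E F\qquad\text{and}\qquad\sum_ia_i^2\le6H,\quad\text{where }a_i=\av{\one_{X_i\ne X_i'}}.
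\]
\end{lemma}

Primes refer to the environment $X'$, which is deterministic under $\av\cdot$. A positive function $\nu$ on $V$, depending on the environment, is \emph{stable} if modifying one row multiplies each of its values by at most $\kappa^{-6}$. For such a function, with finite averages, put
\[
\bar\nu(z)=\av{\nu(z)},\qquad \bar\om_{zw}=\frac{\av{\nu(z)\om_{zw}}}{\bar\nu(z)}\in\Big[\frac\kappa d,\frac1d\Big].
\]
These are the rates of Kalikow's auxiliary walk \cite{Kal} for the law $\av\cdot$. Conditioning on the other cells shows that $\av{\nu(z)\one_{X_i\neq X_i'}}\le Ca_i\bar\nu(z)$. Hence $|\bar\om_{zw}-\om'_{zw}|\le C\theta a_i/d$ for $zw\in i$, and
\begin{equation}\label{eq:kal}
d\sum_{zw}(\bar\om_{zw}-\om'_{zw})^2\le C\eps^2H .
\end{equation}
We shall use this together with the elementary inequalities
\begin{equation}\label{eq:leg}
a\log r-a'(r-1)\le a\log\frac a{a'}-a+a'\le\frac{(a-a')^2}{a'},\qquad a,a',r>0 .
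\end{equation}

\begin{lemma}[Entropy comparison]\label{le:comp}
Let $\mu>0$ and let $\rho$ be a probability measure on $V$, depending on the environment, such that $\nu=\rho G_\mu$ is stable. Let $f,\varphi$ be deterministic positive functions, bounded and bounded away from zero, with $(\mu-L')f=\mu\varphi-b\one_x$ for some $b\ge0$ and $x\in V$. Then
\[
\av{\rho(\log f)}\ge\mu\,\bar\nu(\log\varphi)-\frac{b\,\bar\nu(x)}{f(x)}-C|\bar\nu|_\infty\,\eps^2H .
\]
\end{lemma}

\begin{proof}
Since $\rho=\nu(\mu-L)$, and by \eqref{eq:leg} and \eqref{eq:kal},
\begin{align*}
\av{\rho(\log f)}&=\sum_z\bar\nu(z)\Big(\mu\log f(z)-\sum_w\bar\om_{zw}\log\frac{f(w)}{f(z)}\Big)\\
&\ge\bar\nu\big(\mu\log f-L'f/f\big)-C|\bar\nu|_\infty\eps^2H .
\end{align*}
Moreover $\mu\log f-L'f/f=\mu(\log f-1+\varphi/f)-b\one_x/f\ge\mu\log\varphi-b\one_x/f$.
\end{proof}

\subsection{High moments of the Green function}

Say that a vertex $y$ is \emph{$s$-good} if
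\[
R_s\big(y,\{z:h_x(z)\le Ks^{-\delta/2}\}\big)\ge1/s\qquad\text{for every }x\in V .
\]
In words, whatever the target $x$, the walk from $y$ has a chance $1/s$ of moving to a place from which $x$ is hard to reach.

\begin{lemma}[Bad vertices are rare]\label{le:rare}
There are constants $c_1,C_1>0$ and $s_0\ge 4$ such that, with $\beta=c_1/(K\eps^2)$,
\begin{enumerate}[(i)]
\item $\P(g(o)>C_1Ks)\le s^{-\beta}$ for $s\ge1$;
\item $\P(o\text{ is not $s$-good})\le s^{-\beta}$ for $s_0\le s\le1/(2\la)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All the functions $\nu$ below are stable by lemma \ref{le:row}. We may assume that the events have positive probability.

(i) Apply lemma \ref{le:marton} to the event in question, with $F=|G(o,\cdot)|_\infty$. By lemma \ref{le:mean}, $\av F\le CK$. Use lemma \ref{le:comp} with $\mu=\la$, $\rho=\delta_o$, $x=o$ and
\[
\zeta=\av{g(o)}/g'(o),\qquad f=1+\zeta-h'_o,\qquad \varphi=1+\zeta,\qquad b=1/g'(o).
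\]
Since $f(o)=\zeta$, we get $\log\zeta\ge-1-CK\eps^2H$. Thus $g'(o)\le C_1K\exp(CK\eps^2H)$ for a suitable $C_1$. As $g'(o)>C_1Ks$, it follows that $H\ge\beta\log s$ if $c_1$ is small.

(ii) Suppose that the event has probability $e^{-H}$ with $H<\beta\log s$, that is $K\eps^2H<c_1\log s$. Apply lemma \ref{le:marton} with $F=|G(o,\cdot)|_\infty+s^\delta|R_sG(o,\cdot)|_\infty$, so that $\av F\le CK$. Let $\bar\rho=\av{R_s(o,\cdot)}$, and fix $x\in V$.

First use lemma \ref{le:comp} with $\mu=\la$, $\rho=R_s(o,\cdot)$, $f=2-h'_x$, $\varphi=2$ and $b=1/g'(x)\le3$. Here $|\bar\nu|_\infty\le CKs^{-\delta}$. Since $\log(2-h)\le\log2-h/2$, we obtain $\bar\rho(h_x')\le CKs^{-\delta}\log s$. Therefore the set $B=\{h'_x\le Ks^{-\delta/2}\}$ satisfies
\[
\bar\rho(B^c)\le Cs^{-\delta/2}\log s .
\]
Next use lemma \ref{le:comp} with $\mu=1/s$, $\rho=\delta_o$, $\varphi=s^{-1}+\one_B$, $f=R_s'\varphi$ and $b=0$. Now $\mu\bar\nu=\bar\rho$, and $|\bar\nu|_\infty\le CK$ because $G_{1/s}\le G$. Hence
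\[
\log f(o)\ge-\bar\rho(B^c)\log s-Cc_1\log s\ge-\tfrac12\log s
\]
if $c_1$ is small and $s_0$ is large. So $R_s'(o,B)\ge s^{-1/2}-s^{-1}\ge1/s$. Since $x$ was arbitrary, $o$ is $s$-good in $X'$. This contradicts $X'\in A$.
\end{proof}

For an integer $T\ge1$, let $G^{(T)}=\sum_{T\le t<2T}(1+\la)^{-t-1}P^t$.

\begin{proposition}[High moments]\label{pr:high}
For all $T\ge1$, we have $\big\|\,|G^{(T)}(o,\cdot)|_k\big\|_j\le CK^2T^{-\delta/32}$.
\end{proposition}

\begin{proof}
Since $|G^{(T)}(o,\cdot)|_1\le T$ and $1/k\le\delta/64$, by interpolation it suffices to prove
\begin{equation}\label{eq:sup}
\big\|\,|G^{(T)}(o,\cdot)|_\infty\big\|_j\le CK^2T^{-\delta/16}.
\end{equation}
Let $s=T^{1/4}$. If $s<s_0$ or $s>1/(2\la)$, this follows from $G^{(T)}(o,x)\le T(1+\la)^{-T}$. Otherwise, let $S$ be the set of vertices $y$ that are not $s$-good or have $g(y)>C_1Ks^{\delta/4}$. Lemma \ref{le:rare} gives $\P(o\in S)\le2T^{-\beta\delta/16}$.

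Let $0=\sigma_0\le\sigma_1\le\cdots$ be independent of $Z$, with i.i.d.\ increments that are at least $t$ with probability $(1+1/s)^{-t}$, $t\in\mathbb N$. The chain $(Z_{\sigma_i})$ has kernel $R_s$. Fix $x$, and let $\sigma$ be the first $\sigma_i$ such that $h_x(Z_{\sigma_i})\le Ks^{-\delta/2}$. Each step of this chain from a vertex outside $S$ achieves this with probability at least $1/s$. With $i=\lceil s^2\rceil$ we get
\[
\mathbf P_o(\sigma>T,\ \tau_S>T)\le(1-1/s)^{i}+i\,(1+1/s)^{-T/i}\le CT^{-2}.
\]
Split the visits to $x$ at times $t\in[T,2T)$ into three groups.
\begin{itemize}
\item Visits with $\tau_S\le t$ contribute at most $CTh_S^\mu(o)$ to $G^{(T)}(o,x)$, where $\mu=\max(\la,1/T)$.
\item Visits with $\tau_S>t$ and $\sigma>T$ contribute at most $C/T$.
\item Visits with $\tau_S>t$ and $\sigma\le T$ require $x\notin S$. By the Markov property at $\sigma$, they contribute at most $Ks^{-\delta/2}g(x)\le C_1K^2s^{-\delta/4}$.
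\end{itemize}
These bounds are uniform in $x$, so $|G^{(T)}(o,\cdot)|_\infty\le CK^2T^{-\delta/16}+CTh_S^\mu(o)$. By \eqref{eq:mt}, \eqref{eq:H} and the Cauchy-Schwarz inequality,
\[
\E[h_S^\mu(o)^j]\le\E h_S^\mu(o)\le CT^{1-\beta\delta/32}\le CT^{-2j}
\]
as soon as $K\eps^2$ is small enough. This proves \eqref{eq:sup}.
\end{proof}

\subsection{Positive moments}\label{ss:pos}

We do not yet know that $\pi(o)\in L^q$, so we truncate. For $N\ge1$ let
\[
\psi(t)=\min(t,N^{1/3}t^{2/3}),\qquad \Psi=\psi(\pi(o)).
\]
By \eqref{eq:H}, $\|\Psi\|_q<\infty$. The function $\psi$ is increasing and concave, hence subadditive, and $\psi(at)/\psi(t)$ lies between $a$ and $a^{2/3}$ for $a,t>0$. Constants will not depend on $N$. Put $\cN_w=1+K^{-2}|G(w,\cdot)|_k$.

\begin{lemma}[Decoupling]\label{le:dec}
For all $w\in V$, we have $\E\cN_w^j\le C$ and $\E[\psi(\capa(o))^q\cN_w^j]\le C\,\E\Psi^q$.
\end{lemma}

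\begin{proof}
We have $G\le I+\sum_TG^{(T)}$, where $T$ runs over $1,2,4,\dots$. The first claim follows from proposition \ref{pr:high}.

As $k$ divides $j$, we can expand $|G^{(T)}(w,\cdot)|_k^j$ as a sum of non-negative terms $\Theta$, each of which is the product of the weights of $j$ fixed paths with fewer than $2T$ steps. Such a term depends only on the rows in a deterministic set $B\ni o$ with $|B|\le2jT$. Now $\capa(o)\le\capa(B)$, and $\capa(B)$ is independent of $\Theta$. Subadditivity gives $\|\psi(\capa(B))\|_q\le3|B|\,\|\Psi\|_q$. Therefore $\E[\psi(\capa(o))^q\Theta]\le(6jT)^q\,\E\Psi^q\,\E\Theta$. Summing over the terms,
\[
\E\big[\psi(\capa(o))^q\,|G^{(T)}(w,\cdot)|_k^j\big]^{1/j}\le CK^2T^{q/j-\delta/32}(\E\Psi^q)^{1/j}.
\]
Since $q/j\le\delta/64$, this is summable over dyadic $T$. We conclude with Minkowski's inequality for the measure $\psi(\capa(o))^qd\P$, whose mass is at most $3^q\E\Psi^q$.
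\end{proof}

Let $u=G(\cdot,o)$ and $\chi(t)=\max(t^{1/2},t^{3/2})$. Define
\[
\cV_{zw}=\frac1d\,\pi(z)^2(u(w)-u(z))^2,\qquad \cV=\sum_{zw}\cV_{zw},\qquad Y_{zw}=\pi(z)\,\chi\big(u(z)\vee u(w)\big).
\]

\begin{lemma}[Sensitivity]\label{le:sens}
Let $\Delta_i$ be the largest change of $\pi(o)$ that a modification of the cell $i$ can produce. Then
\[
\sum_i\Delta_i^2\le C\eps^2\cV,\qquad \cV_{zw}\le\frac{Y_{zw}^2}d,\qquad \sum_{zw}\frac{\cV_{zw}}{Y_{zw}}\le C\pi(o).
\]
\end{lemma}

\begin{proof}
Let $z$ be the common tail of the edges of $i$, and let tildes refer to the modified environment. The resolvent identity gives
\[
\tilde\pi(o)-\pi(o)=\tilde\pi(z)\sum_{w:\,zw\in i}(\tilde\om_{zw}-\om_{zw})(u(w)-u(z)).
\]
The first claim follows from lemma \ref{le:row} and the Cauchy-Schwarz inequality. The second holds because $t\le\chi(t)$.

For the third, let $\Phi''=1/\chi$ with $\Phi(0)=\Phi'(0)=0$. Then $0\le\Phi'\le4$ and $\Phi(t)\le t\Phi'(t)$. Taylor's formula and $(\la-L)u=\one_o$ give
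\[
(\la-L)\Phi(u)(z)\le4\cdot\one_{z=o}-\frac12\sum_w\om_{zw}\frac{(u(w)-u(z))^2}{\chi(u(z)\vee u(w))}.
\]
By \eqref{eq:mt}, $\Phi(u)\in\ell^1(\pi)$ a.s. Sum against $\pi$ and use \eqref{eq:exc}.
\end{proof}

\begin{proposition}[Positive moments]\label{pr:pos}
We have $\|\pi(o)\|_q\le2$, $\|\pi(o)-1\|_q\le C\eps K^5$, and
\begin{equation}\label{eq:aux}
\|\sqrt\cV\|_q+\big\|\,|\pi u|_\infty\big\|_q\le CK^5 .
\end{equation}
\end{proposition}

\begin{proof}
Define $W\ge0$ by $W^q=\frac1d\sum_{zw}\psi(Y_{zw}/K^5)^q$. By mass transport,
\[
\E W^q=\frac1d\sum_{w\sim o}\E\sum_x\psi\big(\capa(o)\,b_{wx}\big)^q,\qquad
b_{wx}=K^{-5}g(o)\,\chi\big(G(o,x)\vee G(w,x)\big).
\]
We have $g(o)\le K^2\cN_o$ and $\chi(t)\le K^3\chi(t/K^2)$. The latter implies
\begin{equation}\label{eq:chi}
\sum_x\chi\big(G(o,x)\vee G(w,x)\big)^a\le2K^{3a}(\cN_o+\cN_w)^{3a/2}\qquad\text{for }a\ge2k .
\end{equation}
Hence $\sum_x(b_{wx}^{2k}+b_{wx}^{3k})\le4(\cN_o+\cN_w)^{8k}$. Since $\psi(tb)^q\le\psi(t)^q(b^{2k}+b^{3k})$, lemma \ref{le:dec} yields
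\begin{equation}\label{eq:W}
\|W\|_q\le C\|\Psi\|_q .
\end{equation}

Next we bound $\cV$ pointwise. Let $\Lambda=\max(1,W/\Psi)$ and $y_{zw}=Y_{zw}/(K^5\pi(o))$. By the third claim of lemma \ref{le:sens}, the edges with $y_{zw}\le\Lambda^2$ contribute at most $CK^5\Lambda^2\pi(o)^2$ to $\cV$. On the other edges $\psi(Y_{zw}/K^5)\ge y_{zw}^{2/3}\Psi$. Summing over these edges, we get $\frac1d\sum y_{zw}^{2k}\le\Lambda^{3k}$, and so $\frac1d\sum y_{zw}^2\le\Lambda^{3k-2(2k-2)}\le1$. By the second claim of lemma \ref{le:sens} they contribute at most $K^{10}\pi(o)^2$. Altogether,
\begin{equation}\label{eq:V}
\frac{\Psi}{\pi(o)}\sqrt\cV\le CK^5(\Psi+W).
\end{equation}
Concavity gives $|\psi(t')-\psi(t)|\le|t'-t|\,\psi(t)/t$. The moment inequality \eqref{eq:BBLM}, lemma \ref{le:sens}, \eqref{eq:V} and \eqref{eq:W} now show that
\[
\|\Psi-\E\Psi\|_q\le C\eps K^5\|\Psi\|_q .
\]
As $\|\Psi\|_q$ is finite and $\E\Psi\le1$, we get $\|\Psi\|_q\le2$ for small $\eps K^5$. The first two claims follow on letting $N\to\infty$. Then \eqref{eq:W} and \eqref{eq:V} hold with $\psi(t)=t$. They give \eqref{eq:aux}, because $\pi(z)u(z)\le\min_wY_{zw}\le K^5W$.
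\end{proof}

\subsection{Negative moments}

\begin{proposition}[Negative moments]\label{pr:neg}
We have $\|1/\pi(o)\|_{2k}\le2$.
\end{proposition}

\begin{proof}
The function $\nu(z)=\pi(z)u(z)/\pi(o)$ is stable by lemma \ref{le:row}. Put
\[
F=|\log\pi(o)|+\la^2|\nu|_1+K^{-5}\big(|\nu|_\infty+\sqrt\cV/\pi(o)\big).
\]
Then $\E F\le C$, by \eqref{eq:H}, \eqref{eq:aux}, \eqref{eq:mt} and the bound $\pi(o)\ge\la/3$. Let $t>0$ be such that $A=\{\pi(o)<e^{-t}\}$ has probability $e^{-H}>0$, and apply lemma \ref{le:marton}.

Set $r_{zw}=u(w)/u(z)$ and $r'_{zw}=u'(w)/u'(z)$. These ratios lie between $\kappa/(3d)$ and $3d/\kappa$, and $\av{|\nu|_1}<\infty$. So all the sums over edges below converge absolutely. Consider the flow $J_{zw}=\nu(z)\om_{zw}r_{zw}$. The equations $(\la-L)u=\one_o$ and $\pi(\la-L)=\la$ give
\[
\sum_w(J_{zw}-J_{wz})=\rho(z)-\one_{z=o},\qquad\text{where }\rho=\la u/\pi(o)\text{ is a probability measure.}
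\]
Thus $\sum_{zw}J_{zw}(v(w)-v(z))=v(o)-\rho(v)$ for bounded $v$. By truncation this extends to all $v$ with bounded increments. Taking $v=\log(u'/u)$ and using Jensen's inequality,
\[
\sum_{zw}J_{zw}\log\frac{r'_{zw}}{r_{zw}}\ge\log\frac{g'(o)}{g(o)}-\log\frac{\pi'(o)}{\pi(o)}.
\]
On the other hand $\sum_w\om_{zw}(r_{zw}-1)=\la-\one_{z=o}/g(o)$, and likewise with primes. Since $\nu(o)=g(o)$,
\[
\sum_{zw}\nu(z)\big(\om'_{zw}(r'_{zw}-1)-\om_{zw}(r_{zw}-1)\big)=1-\frac{g(o)}{g'(o)}\le\log\frac{g'(o)}{g(o)}.
\]
We combine the last two displays and drop the subscripts $zw$:
\begin{equation}\label{eq:flow}
\log\frac{\pi'(o)}{\pi(o)}\ge\sum_{zw}\nu(z)\Big[\om'(r'-1)-\om(r-1)-\om r\log\frac{r'}r\Big].
\end{equation}
Let $b=\log(\bar\om/\om')$, which is deterministic under $\av\cdot$ and satisfies $|b|\le Cd\,|\bar\om-\om'|$. Since $r\log(r'/r)\le r'e^{-b}-r+rb$, the bracket in \eqref{eq:flow} is at least
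\[
r'(\om'-\om e^{-b})+(\om-\om'-\om b)-b\,\om(r-1).
\]
Multiply by $\nu(z)$ and average. The first term gives zero, by the definition of $\bar\om$. The second gives at least $-\bar\nu(z)(\bar\om-\om')^2/\om'$, by \eqref{eq:leg}. The third is at most $C\sqrt d\,|\bar\om-\om'|\,\av{\sqrt{\cV_{zw}}/\pi(o)}$ in absolute value. Summing over the edges, with \eqref{eq:kal} and the Cauchy-Schwarz inequality, we find
\[
\log\pi'(o)\ge\av{\log\pi(o)}-C|\bar\nu|_\infty\eps^2H-C\av{\sqrt\cV/\pi(o)}\,\eps\sqrt H .
\]
As $\av F\le C$ and $\log\pi'(o)<-t$, this gives $t\le C(1+K^{10}\eps^2H)$. For small $\eps K^5$ it follows that $\P(\pi(o)<e^{-t})\le e^{-5k(t-C)}$ for all $t>0$, and so $\|1/\pi(o)\|_{4k}\le C$. Finally, by proposition \ref{pr:pos},
\[
\|1/\pi(o)\|_{2k}\le\tfrac32+C\,\P\big(\pi(o)<\tfrac23\big)^{1/(4k)}\le2
\]
when $\eps K^5$ is small enough.
\end{proof}

\subsection{Proof of theorem \ref{th:res}}\label{ss:ind}

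The column sums of $P$ are at most $2$, so $2/3\le\pi_2\le2$ and \eqref{eq:res} holds at $\la=2$. Suppose that \eqref{eq:res} holds on $[\la_1,2]$. For $i\ge0$ let
\[
A_i=\la_1\int_{i/\la_1}^{(i+1)/\la_1}\sum_ye^{tL}(y,o)\,dt .
\]
Mass transport gives $\|A_i\|_1=1$, while $A_i\le e^{i+1}\pi_{\la_1}(o)$ gives $\|A_i\|_{3k}\le2e^{i+1}$. By interpolation $\|A_i\|_{2k}\le(2e^{i+1})^a$, where $a=(1-\frac1{2k})/(1-\frac1{3k})<1$. Let $\varrho=(1+a)/2$. For $\mu\in[\varrho\la_1,\la_1]$ we have
\[
\tfrac12\pi_{\la_1}(o)\le\pi_\mu(o)\le\sum_{i\ge0}e^{-\varrho i}A_i .
\]
Hence \eqref{eq:H} holds for all $\la\ge\varrho\la_1$, with $M=2e/(1-e^{a-\varrho})$. Propositions \ref{pr:pos} and \ref{pr:neg} then extend \eqref{eq:res} to $[\max(\varrho\la_1,\la_0),2]$. Since $\varrho<1$ and $M$ depend only on $k$, the induction reaches every positive $\la\ge\la_0$. The two remaining bounds are in proposition \ref{pr:pos} and lemma \ref{le:mean}. \qed

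\medskip
In particular \eqref{eq:H}, and with it every estimate of this section, holds under the assumptions of theorem \ref{th:res}.

\section{Invariant measure: Proof of theorems \ref{th:finite} and \ref{th:infinite}}\label{se:inv}

In this section $\cG$ is either finite and satisfies \eqref{eq:diam}, or is infinite and transient. We may assume $\eta\le1/80$, and in the infinite case we set $\eta=1/80$. Let
\begin{equation}\label{eq:par}
\alpha=1+\eta/2,\qquad \la_0=(d^{1/40}n)^{-1/\alpha},
\end{equation}
so that $\la_0=0$ if $n=\infty$. Constants depend only on $\kappa,\eta,k$.

\subsection{The Nash inequality}

Let $v(r)$ be the number of vertices in a ball of radius $r$. On an infinite graph, let $\cR$ be the effective resistance from $o$ to infinity. We use two results of Tessera and Tointon on connected transitive graphs, both with universal constants and both stated in \cite[sections 1 and 2]{TT1}. The first, proved in \cite{TT2}, is that
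\begin{equation}\label{eq:TT1}
v(r)\le c\,r^3v(1)\text{ for some }r\ge1\quad\Longrightarrow\quad v(r')\le C(r'/r)^2v(r)\text{ for all }r'\ge r .
\end{equation}
The second is that
\begin{equation}\label{eq:TT2}
\cR\le C\Big(\frac1d+\frac{\ell^2\log(n/d)}n\Big)\ \text{ on finite graphs},\qquad \cR\le\frac Cd\ \text{ on transient graphs}.
\end{equation}
Thus $\cR\le C/d$ in both of our settings.

\begin{lemma}\label{le:nash}
Inequality \eqref{eq:nash} holds with the parameters \eqref{eq:par} and $K=Cd^{1/40}$. If $\cG$ is finite, then
\begin{equation}\label{eq:mix}
\la_0\sqrt{n/\gap_0}\le Cn^{-\eta/2}.
\end{equation}
\end{lemma}

\begin{proof}
We claim that $v(r)\ge c\,d\,r^{2\alpha}$ for $1\le r\le\ell$. This is clear if the premise of \eqref{eq:TT1} fails at $r$. On a transient graph it always fails, since quadratic growth implies recurrence. If it holds on a finite graph, then $v(r)\ge c\,r^2n/\ell^2$, and $n\ge d\,\ell^{2\alpha}$ by \eqref{eq:diam}. This proves the claim.

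We now use the argument of Coulhon and Saloff-Coste \cite{CSC}. Let $f_r(x)$ be the average of $f$ over the ball of radius $r$ around $x$. Join $x$ to a uniform point of this ball by a uniform geodesic, and let $\Theta(x,z)$ be the probability that the geodesic uses an edge with tail $z$. Then $\sum_z\Theta(x,z)\le r$, so $\sum_x\Theta(x,z)\le r$ by mass transport. The Cauchy-Schwarz inequality along the geodesic gives
\begin{equation}\label{eq:pp}
|f-f_r|_2^2\le2dr^2\cE(f).
\end{equation}
Also $|f_r|_2^2\le|f|_1^2/v(r)$. For $s\ge4d$, the choice $r=\lfloor\sqrt{s/(4d)}\rfloor$ yields
\[
|f|_2^2\le s\,\cE(f)+\big(Cd^{\alpha-1}s^{-\alpha}+2/n\big)|f|_1^2 .
\]
This remains true for $1\le s\le4d$ because $|f|_2^2\le\cE(f)+|f|_1^2/d$, and for $s\le1$ because $|f|_2\le|f|_1$. If $s\la_0\le1$ then $1/n\le d^{1/40}s^{-\alpha}$, and \eqref{eq:nash} follows. If $s\la_0>1$ then \eqref{eq:nash} is trivial.

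Finally, \eqref{eq:pp} with $r=\ell$ gives $1/\gap_0\le2d\ell^2\le2n(n/d)^{-2\eta}$. The left side of \eqref{eq:mix} is therefore at most $2n^{1-1/\alpha-\eta}d^{\,\eta-1/(40\alpha)}\le2n^{-\eta/2}$.
\end{proof}

With this value of $K$ we have $\eps K^8=C\eps d^{1/5}$. In model A this is at most $C\eps^{3/5}$, since $\theta\le1$. So theorem \ref{th:res} applies when $\theta/\sqrt d$ is small in model A, and when $\theta d^{1/5}$ is small in model B. We assume this from now on.

\subsection{The variance}

We remove the factor $K^5$ from the $L^2$ bound. Let $\la\in(0,2]$ with $\la\ge\la_0$, and put
\[
\cD_x=\frac1d\sum_{zw}\pi_\la(z)\big(G_\la(w,x)-G_\la(z,x)\big)^2 .
\]

\begin{lemma}\label{le:var}
We have $\|\cD_o\|_{k/3}\le C$ and $\|\pi_\la(o)-1\|_2\le C\eps$. Moreover $\cD_o\le C$ whenever $1/2\le\pi_\la\le2$ on $V$.
\end{lemma}

\begin{proof}
We use the notation of section \ref{ss:pos}. Suppose first that $\cG$ is finite, and let $f$ be $u$ minus its arithmetic mean. Then $(\la-L)f=\one_o-\pi(o)/n$ and $\sum_y\pi(y)=n$. Applying \eqref{eq:exc} to $f^2$ gives
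\[
\kappa\cD_o\le\frac{2\pi(o)}n\sum_y\pi(y)(u(o)-u(y)).
\]
Let $\vartheta^y$ be the unit current from $o$ to $y$ in the unweighted graph, so that $\sum_{zw}(\vartheta^y_{zw})^2\le2\cR\le C/d$. Put $\cR_y=d\sum_{zw}(\vartheta^y_{zw})^2/\pi(z)$. Then $\|\cR_y\|_{2k}\le C$, and
\[
u(o)-u(y)=\frac12\sum_{zw}\vartheta^y_{zw}(u(z)-u(w))\le\sqrt{\cR_y\cD_o}.
\]
Hence $\sqrt{\cD_o}\le C\pi(o)\,n^{-1}\sum_y\pi(y)\sqrt{\cR_y}$. Both bounds on $\cD_o$ follow, the first by H\"older's inequality and \eqref{eq:res}. If $\cG$ is infinite, take $f=u$ to get $\kappa\cD_o\le2\pi(o)u(o)$, and use the unit current from $o$ to infinity. The summation by parts is valid because $u\in\ell^1(V)$.

By \eqref{eq:BBLM} and lemma \ref{le:sens}, it remains to show that $\E\cV\le C$. Separate the edges with $\pi(z)\le2$, then those with $Y_{zw}\le1$. Lemma \ref{le:sens} gives
\[
\cV\le2\cD_o+C\pi(o)+\frac1d\sum_{zw}\one_{\pi(z)>2}\,Y_{zw}^{2k}.
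\]
By mass transport and \eqref{eq:chi}, the last term has expectation at most
\[
CK^{6k}\max_{w\sim o}\E\big[|\pi(o)-1|^{2k}(\cN_o+\cN_w)^{3k}\big]\le C(\eps K^8)^{2k}\le C .
\]
Here we used H\"older's inequality, proposition \ref{pr:pos} and lemma \ref{le:dec}.
\end{proof}

\subsection{Proof of theorem \ref{th:infinite}}

Take $k\ge p$ in theorem \ref{th:res}. Letting $\la\to0$ in $\E G_\la(o,o)\le CK$ proves the first claim. Choose a sequence $\la\to0$ along which each $\pi_\la(x)$ converges weakly in $L^{3k}$, and call the limit $\pi(x)$. It is equivariant and has mean one. Since $\pi_\la L=\la(\pi_\la-1)$ and the rates are bounded, $\pi L=0$. The bounds of \eqref{eq:res} and the $L^2$ bound of lemma \ref{le:var} define closed convex sets of non-negative variables, so they pass to the limit. In particular $\pi>0$.

Uniqueness is standard. If $\pi_1,\pi_2$ are invariant densities, then $\rho=\min(\pi_1,\pi_2)$ satisfies $\rho P\le\rho$, with equality by mass transport. By irreducibility, each $\pi_i-\rho$ is either zero everywhere or positive everywhere, and they are not both positive. Invariant events are trivial because the rows are independent and $V$ is infinite. So one of the two densities a.s.\ dominates the other, and they have the same mean. \qed

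\subsection{Proof of theorem \ref{th:finite}}

From now on $\pi$ denotes $n\Pi$. The equation $\pi L=0$ can be written as
\begin{equation}\label{eq:inout}
\sum_{y\sim x}(X_{xy}-X_{yx})=\sum_{y\sim x}(\pi(y)-1)X_{yx}-(\pi(x)-1)\sum_{y\sim x}X_{xy}.
\end{equation}
The right side has $L^1$ norm at most $2d\,\E|\pi(o)-1|=4d\,\E\TV{\Pi-U}$. The left side is a sum of $d$ independent symmetric variables. By Khintchine's inequality its $L^1$ norm is at least $\sqrt{d/2}\;\E|X_{xy}-m|$. This proves the lower bound in \eqref{eq:tv}.

The upper bound is trivial if $\eps$ is bounded below. If $n$ is bounded, it follows from the Markov chain tree theorem, which gives $\Pi(x)/\Pi(y)\le(1+\theta/\kappa)^n$. So we may assume that $\eps$ is small and $n$ is large.

Let $a=\min(\gamma/4,\eta/8)$, with $\gamma=1$ for the proof of \eqref{eq:tv}. Take $k\ge12/a$ in theorem \ref{th:res}, and $\la=\la_0$. Let $\Omega$ be the event that $\pi_\la(x)$, $1/\pi_\la(x)$ and $\cD_x$ are at most $n^a$ for all $x$. By \eqref{eq:res} and lemma \ref{le:var},
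\[
\P(\Omega^c)\le Cn^{1-ak/3}\le n^{-2}.
\]
Outside $\Omega$ we have $|\pi_\la(x)-1|>1/2$ for some $x$, again by lemma \ref{le:var}, so that $\P(\Omega^c)\le Cn\eps^2$ as well. The geometric mean of the two bounds gives $\P(\Omega^c)\le C\eps$.

Write $\Delta(f)=n^{-1/2}|f-1|_2$. Since $\pi=\la\pi G_\la$,
\[
\pi(x)-\pi_\la(x)=\la\sum_y(\pi(y)-1)\,G_\la(y,x).
\]
As $\pi-1$ has zero sum, we may subtract from $G_\la(\cdot,x)$ its mean. On $\Omega$ we have $\cE(G_\la(\cdot,x))\le n^{2a}$. The Poincar\'e inequality and \eqref{eq:mix} then give
\[
|\pi-\pi_\la|_\infty\le\la\sqrt{n/\gap_0}\;n^a\Delta(\pi)\le Cn^{-3a}\Delta(\pi).
\]
For large $n$ this implies $\Delta(\pi)\le2\Delta(\pi_\la)$ on $\Omega$. By lemma \ref{le:var},
\[
\E\TV{\Pi-U}\le\E\Delta(\pi_\la)+\P(\Omega^c)\le C\eps,
\]
which completes the proof of \eqref{eq:tv}.

On $\Omega$ we also have $\Delta(\pi_\la)\le n^a$. Hence $|\pi-\pi_\la|_\infty\le Cn^{-2a}$ and $\frac12n^{-a}\le\pi\le2n^a$. For a complex function $f$ with $\Pi(f)=0$, invariance of $\pi$ gives
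\begin{equation}\label{eq:poinc}
-\mathrm{Re}\sum_z\pi(z)\overline{f(z)}Lf(z)=\frac12\sum_{zw}\pi(z)\om_{zw}|f(w)-f(z)|^2
\ge\kappa\,\gap_0\,\frac{\min\pi}{\max\pi}\sum_z\pi(z)|f(z)|^2 .
\end{equation}
The constant on the right is at least $\gamma_*=\frac\kappa4n^{-2a}\gap_0$. Applying \eqref{eq:poinc} to eigenvectors gives $\gap(L)\ge\gamma_*$. Applying it along the semigroup gives $\TV{e^{tL}(x,\cdot)-\Pi}\le\Pi(x)^{-1/2}e^{-\gamma_*t}$. Since $a\le\gamma/4$, we obtain \eqref{eq:gap} for large $n$. \qed

\section{Uniform bounds: Proof of theorem \ref{th:unif} and corollary \ref{cor:iff}}\label{se:unif}

\subsection{Proof of theorem \ref{th:unif}}

Constants now depend only on $\kappa$, and $\pi=n\Pi$. Let $\mathcal A=\{|\pi-1|_\infty\le1/2\}$. We first show that for small $\xi$,
\begin{equation}\label{eq:boot}
\P(\mathcal A)\ge3/4\quad\Longrightarrow\quad\P(|\pi-1|_\infty\le C\xi)\ge1-n^{-2}.
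\end{equation}
By transitivity the variables $\pi(x)$ have a common median $\mathsf m$. The $2n$ events $A_x^\pm=\mathcal A\cap\{\pm(\pi(x)-\mathsf m)\le0\}$ each have probability at least $1/4$. Let $s^2=4\log(8n^3)$. By Talagrand's inequality \eqref{eq:Tal}, with probability at least $1-n^{-2}$ an environment $X'$ is within convex distance $s$ of all of them.

Fix such an $X'$ and one of these events. There is a probability measure on the event, with expectation $\av\cdot$, such that $\sum_e\av{\one_{X_e\neq X_e'}}^2\le s^2$. Put $\bar\pi=\av\pi$ and $\bar X_{zw}=\av{\pi(z)X_{zw}}/\bar\pi(z)$. The corresponding generator satisfies $\bar\pi\bar L=0$. Moreover $\frac12\le\bar\pi\le\frac32$ and $\sum_e(\bar X_e-X'_e)^2\le9\theta^2s^2$.

Let $f=\pi'/\bar\pi$ and $|\nabla f|^2=\sum_{zw}(f(w)-f(z))^2$. Since $\pi'L'=0$,
\[
\frac\kappa{4d}|\nabla f|^2\le-\sum_z\bar\pi(z)f(z)\bar Lf(z)=\sum_z\pi'(z)(L'-\bar L)f(z)\le\frac{9\theta s}{2d}\,|f|_\infty|\nabla f| .
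\]
Hence $\max f-\min f\le\sqrt\cR\,|\nabla f|\le C\xi|f|_\infty$. The measures $\pi'$ and $\bar\pi$ have the same mass, so $\min f\le1\le\max f$. For small $\xi$ we conclude that $|\pi'-\bar\pi|_\infty\le C\xi$. Using this for $A_x^+$ and $A_x^-$ gives $|\pi'(x)-\mathsf m|\le C\xi$ for all $x$. Since $\pi'$ has average one, \eqref{eq:boot} follows.

To check the premise, consider the weights $m+t(X_e-m)$ for $t\in[0,1]$, with invariant densities $\pi^t$. Implication \eqref{eq:boot} applies to each of them, and $\pi^0=1$. By compactness there is a deterministic $\tau>0$ such that $|\pi^t-\pi^{t'}|_\infty\le1/4$ whenever $|t-t'|\le\tau$. If $C\xi\le1/4$, the conclusion of \eqref{eq:boot} at $t$ thus implies its premise at $t'$. We reach $t=1$ in finitely many steps.

It remains to bound the gap. Equip the functions modulo constants with the norm $|\nabla f|$, and represent $f\mapsto f(w)-f(z)$ by a vector $v_{zw}$. Then $\sum_ev_ev_e^\top=I$ and $|v_e|^2\le\cR$. Apply \eqref{eq:Tropp} to $\sum_e(m-X_e)v_ev_e^\top$, with $\sigma^2\le\theta^2\cR$. With probability at least $1-n^{-2}$,
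\[
\sum_{zw}X_{zw}(f(w)-f(z))^2\ge(m-C\xi)|\nabla f|^2\qquad\text{for all }f .
\]
On this event \eqref{eq:poinc} holds with $m-C\xi$ in place of $\kappa$, which gives the claim. \qed

\subsection{Proof of corollary \ref{cor:iff}}

Necessity follows from the lower bound in \eqref{eq:tv}. Conversely, let $d\to\infty$. For the graphs with $d\le n^\eta$ we have $\ell\le(n/d)^{1/2-\eta/2}$, and theorem \ref{th:finite} applies. For those with $d>n^\eta$, \eqref{eq:TT2} gives $\cR\log n\to0$, and theorem \ref{th:unif} applies. \qed

\appendix

\section{Concentration and coupling}

Let $F$ be a function of independent variables $(X_i)$, and let $\Delta_iF$ be the largest change of $F$ that a modification of $X_i$ can produce. For $q\ge2$ and $F\in L^q$, Boucheron, Bousquet, Lugosi and Massart \cite[theorem 2]{BBLM} proved that
\begin{equation}\label{eq:BBLM}
\|F-\E F\|_q\le C\sqrt q\,\Big\|\Big(\sum_i(\Delta_iF)^2\Big)^{1/2}\Big\|_q
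\end{equation}
with a universal $C$. Their statement concerns finitely many variables. For countably many, apply it given $(X_i)_{i>N}$, and note that $\E[F\mid(X_i)_{i>N}]\to\E F$ in $L^q$.

For finitely many variables, the convex distance $d_T(x,A)$ is the minimum of $(\sum_i\av{\one_{X_i\ne x_i}}^2)^{1/2}$ over the finitely supported probability measures on $A$. Talagrand's inequality \cite{Tal} states that
\begin{equation}\label{eq:Tal}
\P(A)\,\P(d_T(X,A)>s)\le e^{-s^2/4}.
\end{equation}
Finally, let $B_i$ be independent centered symmetric matrices of size at most $n$, with $B_i^2\le A_i^2$ for deterministic symmetric $A_i$. With $\sigma^2=\|\sum_iA_i^2\|$, the matrix Hoeffding inequality \cite[theorem 1.3]{Tro} reads
\begin{equation}\label{eq:Tropp}
\P\Big(\la_{\max}\Big(\sum_iB_i\Big)\ge t\Big)\le n\,e^{-t^2/(8\sigma^2)}.
\end{equation}

\begin{proof}[Proof of lemma \ref{le:marton}]
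We use the sequential coupling of Marton \cite{Mar}. What matters here is that one marginal has independent cells given the other.

Enumerate the cells, and let $\P_i$ be the law of $X_i$. Let $X'$ have law $\P(\cdot\mid A)$, and let $\phi_i$ be the density with respect to $\P_i$ of the law of $X'_i$ given $X'_{<i}$. Given $X'$, choose the $X_i$ independently as follows. With probability $\min(1,1/\phi_i(X_i'))$ set $X_i=X_i'$. Otherwise draw $X_i$ from the law proportional to $(1-\phi_i)_+\,d\P_i$.

The vector $X_{<i}$ is built from $X'_{<i}$ and independent randomness. So given $(X_{<i},X'_{<i})$, the variable $X_i'$ still has density $\phi_i$, and $X_i$ has law $\P_i$. Thus $X$ has law $\P$.

Let $\av\cdot$ be the conditional expectation given $X'$. Then $\E\av F=\E F$ and $a_i\le(1-1/\phi_i(X_i'))_+$. Since $t(1-1/t)_+^2\le2(t\log t-t+1)$ for $t>0$, the chain rule for relative entropy gives
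\[
\E\sum_ia_i^2\le2\sum_i\E\int\phi_i\log\phi_i\,d\P_i\le2H .
\]
By Markov's inequality, the two required bounds hold together for a set of $X'$ of probability at least $1/3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCR} N.~Berger, M.~Cohen, and R.~Rosenthal, \emph{Local limit theorem and equivalence of dynamic and static points of view for certain ballistic random walks in i.i.d.\ environments}, Ann. Probab. \textbf{44} (2016).

\bibitem{BZ} E.~Bolthausen and O.~Zeitouni, \emph{Multiscale analysis of exit distributions for random walks in random environments}, Probab. Theory Related Fields \textbf{138} (2007).

\bibitem{BCC} C.~Bordenave, P.~Caputo, and D.~Chafa\"\i, \emph{Spectrum of Markov generators on sparse random graphs}, Comm. Pure Appl. Math. \textbf{67} (2014).

\bibitem{BCS} C.~Bordenave, P.~Caputo, and J.~Salez, \emph{Random walk on sparse random digraphs}, Probab. Theory Related Fields \textbf{170} (2018).

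\bibitem{BBLM} S.~Boucheron, O.~Bousquet, G.~Lugosi, and P.~Massart, \emph{Moment inequalities for functions of independent random variables}, Ann. Probab. \textbf{33} (2005).

\bibitem{BK} J.~Bricmont and A.~Kupiainen, \emph{Random walks in asymmetric random environments}, Comm. Math. Phys. \textbf{142} (1991).

\bibitem{CHR} J.~Calvert, F.~den Hollander, and D.~Randall, \emph{On the principal eigenvectors of random Markov matrices}, arXiv:2505.01608.

\bibitem{CH} P.~Carmona and Y.~Hu, \emph{On the partition function of a directed polymer in a Gaussian random environment}, Probab. Theory Related Fields \textbf{124} (2002).

\bibitem{CF} C.~Cooper and A.~Frieze, \emph{Stationary distribution and cover time of random walks on random digraphs}, J. Combin. Theory Ser. B \textbf{102} (2012).

\bibitem{CSC} T.~Coulhon and L.~Saloff-Coste, \emph{Isop\'erim\'etrie pour les groupes et les vari\'et\'es}, Rev. Mat. Iberoamericana \textbf{9} (1993).

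\bibitem{Feh} B.~Fehrman, \emph{On the existence of an invariant measure for isotropic diffusions in random environment}, arXiv:1404.5274.

\bibitem{GO} A.~Gloria and F.~Otto, \emph{An optimal variance estimate in stochastic homogenization of discrete elliptic equations}, Ann. Probab. \textbf{39} (2011).

\bibitem{Kal} S.~Kalikow, \emph{Generalized random walk in a random environment}, Ann. Probab. \textbf{9} (1981).

\bibitem{LP} R.~Lyons and Y.~Peres, \emph{Probability on trees and networks}, Cambridge University Press, 2016.

\bibitem{Mar} K.~Marton, \emph{A measure concentration inequality for contracting Markov chains}, Geom. Funct. Anal. \textbf{6} (1996).

\bibitem{Nash} J.~Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. \textbf{80} (1958).

\bibitem{Sab1} C.~Sabot, \emph{Random walks in random Dirichlet environment are transient in dimension $d\ge3$}, Probab. Theory Related Fields \textbf{151} (2011).

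\bibitem{Sab2} C.~Sabot, \emph{Random Dirichlet environment viewed from the particle in dimension $d\ge3$}, Ann. Probab. \textbf{41} (2013).

\bibitem{SZ} A.-S.~Sznitman and O.~Zeitouni, \emph{An invariance principle for isotropic diffusions in random environment}, Invent. Math. \textbf{164} (2006).

\bibitem{Tal} M.~Talagrand, \emph{Concentration of measure and isoperimetric inequalities in product spaces}, Publ. Math. IH\'ES \textbf{81} (1995).

\bibitem{TT1} R.~Tessera and M.~Tointon, \emph{Sharp relations between volume growth, isoperimetry and escape probability in vertex-transitive graphs}, arXiv:2001.01467.

\bibitem{TT2} R.~Tessera and M.~Tointon, \emph{Balls in groups: volume, structure and growth}, arXiv:2403.02485.

\bibitem{Tro} J.~Tropp, \emph{User-friendly tail bounds for sums of random matrices}, Found. Comput. Math. \textbf{12} (2012).

\end{thebibliography}

\end{document}
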